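# Circuits are rigid: a short proof of the Nixon–Schulze theorems on the sphere, cylinder and cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nixon and Schulze characterised generic symmetry-forced isostatic frameworks on the sphere, the cylinder and the cone for a list of point groups. We give a short, self-contained proof. We show that every motion of a minimal dependent set of bars is trivial, and the counts then follow from rank–nullity. On the cylinder and cone the proof uses one $4\times4$ determinant and one induction step. On the sphere it needs no induction. It applies to every finite point group that fixes a nonzero infinitesimal isometry of the surface. In particular it proves the conjecture of Nixon and Schulze for $\mathcal C_{mh}$, $\mathcal C_{mv}$ and $\mathcal S_{2m}$ on the cylinder.

## 1. The theorem

### Setting

Let $M\subset\mathbb R^3$ be one of the following surfaces:

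- the sphere $x_1^2+x_2^2+x_3^2=1$;
- the cylinder $x_1^2+x_2^2=1$;
- the cone $x_1^2+x_2^2=x_3^2$, with its apex removed.

Let $N(x)$ be the gradient of the defining polynomial, and let $\zeta=(0,0,1)$ be the vertical direction.

An *infinitesimal isometry* is a vector field $X(x)=a\times x+b$. Let $\mathfrak t$ be the space of those that are tangent to $M$. On the sphere, $\mathfrak t$ consists of all fields $a\times x$. On the cylinder it is spanned by $R(x)=\zeta\times x$ and the constant field $\zeta$. On the cone it is spanned by $R$.

An orthogonal matrix $g$ preserving $M$ acts on $\mathfrak t$ by $(g_*X)(gx)=gX(x)$. For a group $H$ of such matrices, let $\mathfrak t^H$ be the fixed subspace and put $k_H=\dim\mathfrak t^H$.

Let $S\subset O(3)$ be a finite group preserving $M$. As in [NS], a framework on whose joints $S$ acts freely is described by its quotient gain graph $(V,E)$ and a configuration $p\in M^V$. An *edge* is a triple $(i,j,g)$ with $i,j\in V$ and *gain* $g\in S$. It is identified with its reverse $(j,i,g^{-1})$, and it stands for the orbit of the bar from $p_i$ to $gp_j$. The covering graph is simple, so triples $(i,i,I)$ are excluded and no edge is repeated.

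A *velocity* is a family $u=(u_i)$ with $u_i\in T_{p_i}M$. The *row* of $e=(i,j,g)$ is the linear functional
$$r_e(u)=(p_i-gp_j)\cdot(u_i-gu_j).$$
These are the edge rows of the orbit-surface rigidity matrix of [NS], restricted to tangent vectors. A *motion* of an edge set $F$ is a velocity annihilated by all rows of $F$. The framework is *$S$-isostatic* if the rows of $E$ are independent and every motion of $E$ has the form $u_i=X(p_i)$ with $X\in\mathfrak t^S$.

Let $K$ be the field generated over $\mathbb Q$ by the entries of the matrices in $S$. The configuration $p$ is *generic* if $K(p)$ has transcendence degree $2|V|$ over $K$. The three quadrics are absolutely irreducible, so a polynomial over $K$ that vanishes at a generic $p$ vanishes on all of $M^V$. This is all we use about genericity. In particular, rows that are dependent at $p$ are dependent at every configuration.

For a connected edge set $F$, let $\langle F\rangle$ be the group of gains of the closed walks in $F$ from a base vertex. The number $k_{\langle F\rangle}$ does not depend on the base vertex.

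**Theorem 1.** *Suppose that $k_S\ge1$ and that $p$ is generic. The rows of $E$ are independent if and only if*
$$|F|\le 2|V(F)|-k_{\langle F\rangle}\quad\text{for every nonempty connected }F\subseteq E. \tag{1}$$
*The framework is $S$-isostatic if and only if* (1) *holds and $|E|=2|V|-k_S$.*

The last sentence excludes the degenerate case $|V|=1$, $k_S=3$, where the count is negative.

As in the counts of [NS], our trivial motions come from $\mathfrak t$. One may instead call every motion of the complete graph trivial, which changes the answer for very small graphs such as $K_2$ on the cylinder. Theorem 1 covers that convention too: isostatic then means that $E$ is maximal subject to (1).

### The theorems of Nixon and Schulze

An edge set is *balanced* if all its closed walks have gain $I$. A gain graph is *$(2,\ell,\ell')$-gain-tight* if:

- $|E|=2|V|-\ell'$;
- $|F|\le2|V(F)|-\ell'$ for all nonempty $F\subseteq E$;
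- $|F|\le 2|V(F)|-\ell$ for all nonempty balanced $F\subseteq E$.

By summing over components, it suffices to check connected $F$. To specialise Theorem 1 we therefore only need $k_H$ for the subgroups $H\le S$. We use Schoenflies notation with vertical principal axis, and consider the groups in the table below.

*Sphere.* Identifying the field $a\times x$ with $a$, we have $g_*=\det(g)\,g$. For each group listed these maps are rotations about a common axis. So $k_H=3$ if $H\subseteq\{\pm I\}$, and $k_H=1$ otherwise.

*Cylinder.* Rotations about the vertical axis fix both $R$ and $\zeta$. Their products with the horizontal reflection, including $-I$, fix $R$ and negate $\zeta$. Reflections in vertical planes negate $R$ and fix $\zeta$. So $k_H=2$ if $H$ consists of rotations about the vertical axis, and $k_H=1$ otherwise.

*Cone.* Every group listed fixes $R$, so $k_H=1$.

| Surface | Group | Count given by Theorem 1 | Statement in [NS] |
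|---|---|---|---|
| sphere | $\mathcal C_i$ | $(2,3,3)$ | Theorem 6.2 |
| sphere | $\mathcal C_{mh}$ ($m$ odd), $\mathcal S_{2m}$ ($m$ even) | $(2,3,1)$ | Theorem 6.3 |
| cylinder | $\mathcal C_m$ | $(2,2,2)$ | Theorem 6.4 |
| cylinder | $\mathcal C_s$ (either mirror), $\mathcal C_i$ | $(2,2,1)$ | Theorem 6.5 |
| cone | $\mathcal C_m$, $\mathcal C_s$ (horizontal mirror), $\mathcal C_i$, $\mathcal C_{mh}$, $\mathcal S_{2m}$ | $(2,1,1)$ | Theorem 6.6 |
| sphere | $\mathcal C_m$ ($m\ge2$), $\mathcal C_s$ | $(2,3,1)$ | Theorem 6.1, cyclic cases |
| sphere | $\mathcal C_{mh}$ ($m$ even), $\mathcal S_{2m}$ ($m\ge3$ odd) | $(2,3,1)^i$ | Conjecture 10.2 |
| cylinder | $\mathcal C_{mh}$, $\mathcal C_{mv}$, $\mathcal S_{2m}$ | $(2,2,1)^r$ | Conjecture 10.6 |

The superscripted symbols are the names used in [NS] for the counts of Theorem 1 with the values of $k_H$ just computed.

Theorems 6.2–6.6 are the main theorems of [NS], proved in its Sections 7–9. All five are proved here in full. Theorem 6.1 of [NS] is a transfer to the sphere of planar results quoted from [JKT]. It also has a clause for $\mathcal C_{mv}$ with $m\ge3$ odd, where $k_S=0$. We do not reprove that quoted clause.

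### Previous proofs

On the cylinder and cone, the case without symmetry is due to Nixon, Owen and Power [NOP1, NOP2], using recursive constructions of tight graphs (see also [NO]). The only proof of the symmetric theorems that I know is the original one. Across the three surfaces, [NS] uses:

- four new recursive constructions of gain graphs, and a fifth from [JKT];
- ten types of graph operation;
- a curvature estimate for a shrinking $K_4$;
- explicit rank checks of $11\times12$ and $14\times15$ matrices.

For the sphere there is now a shorter route. Pairing of symmetry groups [CNSW] and coning [SW] reduce the problem to the planar theorem for rotation groups [JKT, MT]. That theorem follows from Bernstein's theorem on Hadamard products of linear spaces [B]. Antolini, Dewar and Tanigawa [ADT] derive Bernstein's theorem from Lovász's geometric Dilworth truncation theorem. The same reduction handles Conjecture 10.2, so on the sphere I claim only a new proof.

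### What is new

The proof below uses only linear algebra and calculus. It contains no lemma about sparse graphs, and it does not assume Laman's theorem or the non-symmetric surface theorems. There are two new ingredients.

1. On the cylinder and cone, the usual reduction at a vertex of degree three can fail because the edge to be inserted is already present. This is what forces the additional operations in the earlier proofs. We allow gains in an infinite group, and *rotate one end of the new edge about the axis* so that it is not a duplicate. Lemma 4 shows that this is harmless.
2. On the sphere, multiplying the stress of a circuit by one component of the angular velocities of its bars gives another stress. That component must therefore be constant.

To my knowledge, Conjecture 10.6 of [NS] was open.

Three ideas are borrowed. Rigidity of circuits is a classical form of Laman's theorem; see [GSS]. Letting a vertex tend to a neighbour along a tangent direction comes from [NOP2, Lemma 4.2], and polynomial identities in the position of that vertex are used in [NOP2, §6] and [HW]. The constancy of a generic stress along motions goes back to Connelly [C].

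## 2. Reduction to circuits

From now on $p$ is generic and $k_S\geq1$. Call a velocity $u$ *trivial on* an edge set $F$ if there are fields $X_i\in\mathfrak t$, for $i\in V(F)$, such that $u_i=X_i(p_i)$ and
$$X_i=g_*X_j\qquad\text{for all }(i,j,g)\in F. \tag{2}$$
In that case $gu_j=X_i(gp_j)$ for each edge, so $u$ is a motion of $F$.

If $F$ is connected, a solution of (2) is determined by its value at the base vertex. This value can be any element of $\mathfrak t^{\langle F\rangle}$. So the solutions of (2) form a space of dimension $k_{\langle F\rangle}$.

A *circuit* is a minimal edge set whose rows are dependent. A circuit is connected. Its linear dependence is unique up to scale and has no zero coefficient.

**Theorem 2.** *Every motion of a circuit $C$ is trivial on $C$.*

*Proof of Theorem 1 from Theorem 2.* Suppose that the rows of $E$ are dependent, and take a circuit $C\subseteq E$. Its motions, restricted to $V(C)$, form a space of dimension $2|V(C)|-|C|+1$. By Theorem 2 this is at most $k_{\langle C\rangle}$. Hence $C$ violates (1).

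Conversely, suppose that the rows are independent, and let $F\subseteq E$ be nonempty and connected. Its motions on $V(F)$ form a space of dimension $2|V(F)|-|F|$. So it suffices to show that $(X_i)\mapsto(X_i(p_i))$ is injective on solutions of (2).

Take a solution in the kernel and an edge $e=(i,j,g)$ of $F$. Then $X_i$ vanishes at $p_i$ and at $gp_j$. This forces $X_i=0$, unless $M$ is the sphere and $gp_j=\pm p_i$. In that case $r_e=0$, contrary to independence. This proves (1).

Finally, outside the excluded case, the motions $(X(p_i))$ with $X\in\mathfrak t^S$ form a space of dimension $k_S$. So a framework with independent rows is $S$-isostatic exactly when $2|V|-|E|=k_S$. ∎

## 3. Proof of Theorem 2 on the cylinder and cone

On these two surfaces,
$$\text{a nonzero }X\in\mathfrak t\text{ vanishes nowhere on }M. \tag{3}$$
Thus $u_i$ determines $X_i$. It follows that $u$ is trivial on $F$ if and only if it is trivial on each edge of $F$. Moreover, $u$ is trivial on $(i,j,g)$ if and only if some $X\in\mathfrak t$ satisfies $X(p_i)=u_i$ and $X(gp_j)=gu_j$.

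Fix a nonzero $Z\in\mathfrak t^S$. Let $\Gamma$ be the group of all orthogonal matrices with entries in $K$ that preserve $M$ and fix $Z$. **We prove Theorem 2 for all circuits with gains in $\Gamma$.** We use the following properties of $\Gamma$.

- It contains $S$. It also contains the infinitely many rotations about the vertical axis with rational entries, and these act trivially on $\mathfrak t$.
- On the cone it fixes $R$. On the cylinder it acts on the basis $R,\zeta$ by sign changes that fix $Z$, so its elements act on $\mathfrak t$ in at most two different ways.
- Its entries lie in $K$, so genericity applies to the new gains too. In particular, the points $gp_i$ for $(g,i)\in\Gamma\times V$ are distinct.

Both surfaces (the cone together with its apex) are analytic images of $\mathbb R^2$. So if a product of polynomials vanishes on $M$, then one of the factors does.

**Lemma 3.** *For distinct $q,q'\in M$, the polynomial $\det(x-q,\,x-q',\,N(x))$ does not vanish identically on $M$. Hence, by genericity, it is nonzero when $x\in\Gamma p_i$ and $q,q'$ lie in orbits of vertices other than $i$.*

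*Proof.* The determinant equals $N(x)\cdot X(x)$, where
$$X(x)=(x-q)\times(x-q')=(q'-q)\times x+q\times q'.$$
This is a nonzero infinitesimal isometry that vanishes at $q$. By (3) it is not tangent to $M$. ∎

The next lemma says that if a joint attached to three moving points can follow them wherever it is placed on $M$, then the three points move trivially.

**Lemma 4.** *Let $u$ be a velocity, and let $(g_j,v_j)\in\Gamma\times V$, $j=1,2,3$, be distinct pairs. Put $q_j=g_jp_{v_j}$ and $w_j=g_ju_{v_j}$. Suppose that the $4\times4$ determinant*
$$D(x)=\det\begin{pmatrix}x-q_1&(x-q_1)\cdot w_1\\ x-q_2&(x-q_2)\cdot w_2\\ x-q_3&(x-q_3)\cdot w_3\\ N(x)&0\end{pmatrix}$$
*vanishes for all $x\in M$. Then*
$$\text{there is }X\in\mathfrak t\text{ with }w_j=X(q_j)\text{ for }j=1,2,3. \tag{4}$$

*Proof.* For $y\in\mathbb R^3$, to *shift by $y$* means to subtract from the last column the combination of the first three columns with coefficient vector $y$. This does not change $D(x)$.

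Every infinitesimal isometry $X$ satisfies $(x-q_j)\cdot X(x)=(x-q_j)\cdot X(q_j)$. So shifting by $X(x)$ replaces each $w_j$ by $w_j-X(q_j)$, and replaces the corner entry $0$ by $-N(x)\cdot X(x)$. In particular, we may subtract any field of $\mathfrak t$ from the $w_j$ without changing the hypothesis or the conclusion.

*Case 1: the $v_j$ are not all equal.* Say $v_1\notin\{v_2,v_3\}$. Put $\delta_{jl}=(q_j-q_l)\cdot(w_j-w_l)$.

Let $x(s)$ be a smooth curve in $M$ with $x(0)=q_1$ and $x'(0)=\tau$. Shift by $w_1$, divide the first row by $s$, and let $s\to0$. The first row tends to $(\tau,0)$, and the last column tends to $(0,-\delta_{12},-\delta_{13},0)^T$. Hence
$$\det\big(\tau,\ \delta_{13}(q_1-q_2)-\delta_{12}(q_1-q_3),\ N(q_1)\big)=0.$$
This holds for all $\tau\in T_{q_1}M$, so
$$\delta_{13}(q_1-q_2)-\delta_{12}(q_1-q_3)\in\mathbb R\,N(q_1).$$
By Lemma 3, the vectors $q_1-q_2$, $q_1-q_3$ and $N(q_1)$ are independent. Thus $\delta_{12}=\delta_{13}=0$.

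The same limit at $q_2$ now gives $\delta_{23}(q_2-q_1)\in\mathbb R\,N(q_2)$. By genericity $q_1$ is not on the normal line at $q_2$, so $\delta_{23}=0$.

A nondegenerate triangle is infinitesimally rigid in $\mathbb R^3$. Therefore $w_j=X(q_j)$, $j=1,2,3$, for some infinitesimal isometry $X$ of $\mathbb R^3$. Shifting by $X(x)$ gives
$$D(x)=-\big(N(x)\cdot X(x)\big)\det(x-q_1,\,x-q_2,\,x-q_3).$$
The last factor vanishes only on a plane. So $N\cdot X=0$ on $M$, which means that $X\in\mathfrak t$.

*Case 2: $v_1=v_2=v_3=i$ and $M$ is the cylinder.* Write $u_i=Y(p_i)$ with $Y\in\mathfrak t$. Then $w_j=(g_{j*}Y)(q_j)$. Two of the three fields $g_{j*}Y$ coincide, say the first two. After subtracting that field we have $w_1=w_2=0$, and so
$$D(x)=-\big((x-q_3)\cdot w_3\big)\det(x-q_1,\,x-q_2,\,N(x)).$$
By Lemma 3, the first factor vanishes on $M$. Hence $w_3=0$.

*Case 3: $v_1=v_2=v_3=i$ and $M$ is the cone.* Write $u_i=\alpha R(p_i)+\beta p_i$. Since $\Gamma$ fixes $R$, we have $w_j=\alpha R(q_j)+\beta q_j$. Subtract $\alpha R$, and then shift by $-\beta x$. Since $N(x)\cdot x=0$ and $|q_j|=|p_i|$, the last column becomes $\beta(|x|^2-|p_i|^2)(1,1,1,0)^T$. Thus
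$$D(x)=\pm\beta\,\big(|x|^2-|p_i|^2\big)\det(q_1-q_2,\,q_1-q_3,\,N(x)).$$
The $q_j$ are distinct points of equal norm, so they are not collinear. The normals of the cone span $\mathbb R^3$. So neither of the last two factors vanishes identically on $M$, and $\beta=0$. ∎

*Proof of Theorem 2.* We use induction on $|V(C)|$. The motions of $C$ on $V(C)$ form a space of dimension $2|V(C)|-|C|+1$, which contains the nonzero trivial motion $(Z(p_i))$. If the dimension is $1$, we are done. Otherwise $|C|<2|V(C)|$, so some vertex $v$ of $C$ has degree at most three, with loops counted twice.

Since $C$ is a circuit, the rows of the edges at $v$ are dependent when restricted to the variable $u_v$. For a non-loop edge $(v,j,g)$, this restriction is $u_v\mapsto(p_v-gp_j)\cdot u_v$.

**Step 1: loops.** Suppose that $C$ has a loop $e=(v,v,g)$. There is at most one other edge at $v$. If $r_e\ne0$, the dependence requires such an edge $(v,j,g')$, with $p_v-g'p_j$ orthogonal to the line $\ker r_e\subset T_{p_v}M$. This confines $p_j$ to a plane determined by $p_v$, contrary to genericity. Hence $r_e=0$ and $C=\{e\}$.

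On the cone this is impossible, because $u_v=p_v$ gives $r_e(u)=|p_v-gp_v|^2\ne0$.

On the cylinder, $r_e$ is half the differential of $|x-gx|^2$. By genericity this function is constant on $M$. So $g$ does not reverse $\zeta$ and is not a reflection in a vertical plane. Hence $g$ is a rotation about the vertical axis, and every velocity is trivial on $e$.

We may now assume that there is no loop at $v$. By Lemma 3, any one or two of the restricted rows are independent. So there are exactly three edges $e_j=(v,v_j,g_j)$ at $v$. Put $C'=C\setminus\{e_1,e_2,e_3\}$, and use the notation $q_j,w_j$ of Lemma 4.

**Step 2: every motion $u$ of $C'$ satisfies (4).** Move $p_v$ to an arbitrary $x\in M$. By genericity the rows of $C$ stay dependent. The rows of $C'$ are unchanged and independent, so the dependence has coefficients $(\omega_1,\omega_2,\omega_3)\neq0$ on $e_1,e_2,e_3$.

Evaluate the dependence on $u$, with $u_v$ replaced by an arbitrary $y\in T_xM$. We get
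$$\sum_{j=1}^3\omega_j\,(x-q_j)\cdot(y-w_j)=0.$$
Hence $\sum_j\omega_j(x-q_j)\cdot w_j=0$ and $\sum_j\omega_j(x-q_j)\in\mathbb R\,N(x)$. So $D(x)=0$, and Lemma 4 applies.

**Step 3: two smaller circuits.** For $j=2,3$, choose a rotation $h_j\in\Gamma$ about the vertical axis such that
$$f_j=(v_1,\ v_j,\ g_1^{-1}h_jg_j)$$
is neither an edge of $C$ nor a loop with gain $I$. Only finitely many rotations are excluded.

Applying $g_1$, we see that a velocity is trivial on $f_j$ exactly when some $X\in\mathfrak t$ satisfies $X(q_1)=w_1$ and $X(h_jq_j)=h_jw_j$. Since $h_j$ acts trivially on $\mathfrak t$, the second equation says that $X(q_j)=w_j$. By (3), the first equation determines $X$. Therefore
$$u\text{ satisfies (4)}\iff u\text{ is trivial on }f_2\text{ and on }f_3. \tag{5}$$

By Step 2 and (5), $r_{f_j}$ vanishes on all motions of $C'$. So it is a linear combination of the independent rows of $C'$. Let $F_j\subseteq C'$ be the support of this combination, possibly empty. Then $F_j\cup\{f_j\}$ is a circuit with vertices in $V(C)\setminus\{v\}$, and every motion of $F_j$ is a motion of this circuit.

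**Step 4: conclusion.** Put $C^*=F_2\cup F_3\cup\{e_1,e_2,e_3\}\subseteq C$, and let $u$ be any motion of $C^*\setminus\{e_3\}$. By induction, $u$ is trivial on $F_j\cup\{f_j\}$ for $j=2,3$. By (5), there is $X\in\mathfrak t$ with $w_j=X(q_j)$ for $j=1,2,3$.

The equations of $e_1$ and $e_2$ say that the tangent vector $u_v-X(p_v)$ is orthogonal to $p_v-q_1$ and to $p_v-q_2$. By Lemma 3 it is zero. So $u$ is trivial on $e_1,e_2,e_3$, and hence on all of $C^*$.

In particular, $r_{e_3}$ vanishes on every motion of $C^*\setminus\{e_3\}$. So $C^*$ is dependent, which gives $C^*=C$. Thus every motion of $C$ is trivial on $C$. ∎

## 4. Proof of Theorem 2 on the sphere

Identify the field $a\times x$ with the vector $a$, so that $g_*=\det(g)\,g$ is an orthogonal map. The space $\mathfrak t^S$ is defined by linear equations over $K$, so it contains a nonzero vector $c\in K^3$. By genericity, $p_i\cdot c\ne0$ for all $i$.

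Let $u$ be a motion of a circuit $C$. A loop with gain $-I$ has zero row, so it is a circuit by itself. Every velocity is trivial on it, because $-I$ acts trivially on $\mathfrak t$. We may therefore assume that $C$ has no such loop. By genericity,
$$m_e:=p_i\times gp_j\neq0\qquad\text{for every oriented edge }e=(i,j,g)\text{ of }C.$$

On $M^V$ we have $r_e=-d\phi_e$, where $\phi_e=p_i\cdot gp_j$. Let $C(i)$ list the edges of $C$ at $i$, oriented away from $i$, with each loop listed once in each direction. Then $\sum_e\omega_er_e=0$ if and only if
$$\sum_{e\in C(i)}\omega_e\,m_e=0\qquad\text{for every }i. \tag{6}$$

**Step 1: the dependence is stationary along $u$.** At configurations near $p$, the set $C$ stays dependent by genericity, and its proper subsets stay independent by continuity. Fix $e_0\in C$. The unique dependence $\omega$ with $\omega_{e_0}=1$ is then a smooth function of the configuration near $p$.

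The exterior derivative of the identity $\sum_e\omega_e\,d\phi_e=0$ is $\sum_e d\omega_e\wedge d\phi_e=0$. Insert $u$ at $p$ and use $d\phi_e(u)=0$. This gives
$$\sum_e d\omega_e(u)\,d\phi_e=0.$$
This dependence has coefficient zero at $e_0$. Hence $d\omega_e(u)=0$ for all $e$.

**Step 2: angular velocities.** For each oriented edge $e=(i,j,g)$ there is a unique $a_e\in\mathbb R^3$ with
$$u_i=a_e\times p_i,\qquad gu_j=a_e\times gp_j.$$
Indeed, $a\mapsto(a\times p_i,\,a\times gp_j)$ is an injective map into the three-dimensional space of tangent pairs that preserve the length of the bar to first order.

By uniqueness, the reverse edge $\bar e$ satisfies $a_e=g_*a_{\bar e}$. Since $g_*$ is orthogonal and fixes $c$, the number $t_e=a_e\cdot c$ does not depend on the orientation of $e$.

The vectors $a_e$ for $e\in C(i)$ differ by multiples of $p_i$. So there is a vector $b_i$ such that
$$a_e=b_i+\frac{t_e}{p_i\cdot c}\,p_i\qquad\text{for all }e\in C(i). \tag{7}$$

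**Step 3: a second dependence.** The derivative of $m_e$ along $u$ is $a_e\times m_e$. Differentiating (6) along $u$ and using Step 1, we get
$$\sum_{e\in C(i)}\omega_e\,a_e\times m_e=0.$$
Substitute (7). The terms containing $b_i$ cancel by (6), which leaves
$$p_i\times\sum_{e\in C(i)}\omega_et_e\,m_e=0.$$
Each $m_e$ in this sum is orthogonal to $p_i$, so the sum itself is zero. By (6), the family $(\omega_et_e)$ is a dependence of $C$, and hence a multiple of $\omega$.

No $\omega_e$ is zero, so all the $t_e$ are equal. By (7), the vectors $a_e$ for $e\in C(i)$ have a common value $a_i$. Then $u_i=a_i\times p_i$, and $a_i=g_*a_j$ for every edge $(i,j,g)$ of $C$. Thus $u$ is trivial on $C$. ∎

This completes the proofs of Theorems 2 and 1.
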